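\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nosep}
\usepackage[hidelinks]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lmm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Q}[Th]{Question}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Is}{\mathrm{Isom}}
\DeclareMathOperator{\dom}{dom}

\title{Local-to-Global rigidity of lattices in $SL_n(\bK)$\\ by transfer of charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transitive graph is \emph{Local-to-Global rigid} when, for some radius, it
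covers all the graphs that share its balls of that radius. De la Salle and
Tessera established this property for the Bruhat--Tits building of $PSL_n(\bK)$,
for $n\geq4$ and $\bK$ a non-Archimedean local field of characteristic zero.
Escalier extended it to a family of graphs quasi-isometric to the building, and
to the torsion-free lattices of $SL_n(\bK)$. We give a short proof of Escalier's
theorem.

The argument applies to arbitrary transitive graphs: rigidity passes from $\cX$
to $X$ whenever $\Is(X)$ is an open subgroup of finite index of $\Is(\cX)$. In
particular, the rigidity of a transitive graph depends only on its isometry
group, viewed as a topological group.
\end{abstract}

\tableofcontents

\section{Introduction}

How much of a graph can be read from its balls of a fixed radius? If they look
like those of the $d$-regular tree, then the graph is a quotient of that tree.
Benjamini \cite{B} and Georgakopoulos \cite{G} asked which other graphs can play
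the role of the tree in this statement.

Our graphs are simple, locally finite and, unless we say otherwise, connected. A
ball is an induced subgraph with a marked centre. An \emph{isometry} between two
balls is a graph isomorphism matching the centres.\footnote{Other conventions do
not affect the results. A distance-preserving bijection between balls is a graph
isomorphism, for the intrinsic metric as well as for the ambient one. If $X$ is
transitive and all $R$-balls of $Y$ are isomorphic to those of $X$, then counting
vertices shows that any isomorphism $f\colon B_X(x,R)\to B_Y(y,R)$ has domain
$B_X(f^{-1}(y),R)$ and image $B_Y(f(x),R)$. So the centres can always be
matched.} A \emph{covering} is a graph morphism which maps the neighbours of each
vertex bijectively onto the neighbours of its image.

\begin{Def}
A graph $Y$ is \textbf{$R$-locally} $X$ if each of its balls of radius $R$ admits
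an isometry onto a ball of radius $R$ of $X$. The graph $X$ is \textbf{LG-rigid
at scale $R$} if it covers all such $Y$, and \textbf{LG-rigid} (Local-to-Global
rigid) if this holds for some $R$.
\end{Def}

The strong form of the property prescribes the covering on a ball.

\begin{Def}
The graph $X$ is \textbf{SLG-rigid} if for every $r\geq1$ there is $R\geq r$ with
the following property. Whenever $Y$ is $R$-locally $X$, every isometry
$B_X(x,R)\to B_Y(y,R)$ agrees on $B_X(x,r)$ with a covering $X\to Y$.
\end{Def}

The standard Cayley graph of $\bZ^d$ is LG-rigid, by a result of Benjamini and
Ellis \cite{BE}. De la Salle and Tessera \cite{DlST1} found many more examples,
and also a Cayley graph of $SL_4(\bZ)$ which is not LG-rigid. They then treated
buildings. Throughout, we identify a building with its $1$-skeleton, we take
$n\geq 2$, and \emph{$\bK$ denotes a non-Archimedean local skew field of
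characteristic zero}.

\begin{Th}[de la Salle, Tessera {\cite[Theorem 0.1]{DlST2}}]\label{Th:building}
For $n\geq4$, the Bruhat--Tits building of $PSL_n(\bK)$ is LG-rigid.
\end{Th}

The same holds for $n=2$, where the building is a regular tree. Rigidity is not a
quasi-isometry invariant \cite{DlST1}, so it does not pass automatically from the
building to the lattices acting on it. That step was taken by Escalier.

\begin{Th}[Escalier \cite{E}]\label{Th:lattices}
For $n\neq3$, every Cayley graph of a torsion-free lattice of $SL_n(\bK)$ is
SLG-rigid.
\end{Th}

She derives it from the following statement, which is the main theorem of
\cite{E}.

\begin{Th}[Escalier \cite{E}]\label{Th:main}
Let $n\neq3$, let $\cX$ be the Bruhat--Tits building of $PSL_n(\bK)$ and let $X$
be a transitive graph. Suppose given
\begin{itemize}
\item an injective homomorphism $\rho\colon\Is(X)\to\Is(\cX)$ whose image has
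finite index;
\item an injective quasi-isometry $q\colon X\to\cX$ which is $\rho$-equivariant.
\end{itemize}
Then $X$ is SLG-rigid.
\end{Th}

The proof in \cite{E} is the only one we know of, and our purpose is to give a
simpler one. We deduce both theorems from a statement in which no building
appears. Isometry groups carry the topology of pointwise convergence.

\begin{Th}\label{Th:transfer}
Let $X$ and $\cX$ be transitive graphs. Suppose that $\Is(X)$ is isomorphic, as a
topological group, to an open subgroup of finite index of $\Is(\cX)$. If $\cX$ is
LG-rigid, then $X$ is SLG-rigid.
\end{Th}

Our proof of Theorem~\ref{Th:transfer} is self-contained. To obtain
Theorem~\ref{Th:main} we add only textbook facts on buildings and
Theorem~\ref{Th:building}, which is also the starting point of \cite{E} and is
the reason for excluding $n=3$. No result of \cite{E} is used.

\paragraph{Sketch of the proof}
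Let $Y$ be $R$-locally $X$. Then $Y$ is glued from pieces of $X$ along elements
of $G=\Is(X)$. This group also acts on $\cX$, so we can glue pieces of $\cX$
along the same elements. The resulting graph $\cY$ is locally $\cX$, so its
components are covered by $\cX$. Read in a chart, such a covering is an element
of $\Is(\cX)$. We arrange that this element lies in $G$ at one place. Since $G$
is open, it then lies in $G$ everywhere. The covering therefore selects charts of
$Y$, and these fit together into a covering $X\to Y$.

The plan of passing through an auxiliary graph $\cY$ is Escalier's. So is the
idea of locating a vertex of $\cX$ by a finite subset of $X$, its \emph{print}.
We depart from \cite{E} in three ways.
\begin{itemize}
\item A vertex of $\cY$ records a \emph{map} from a print to $Y$, modulo $G$,
where \cite{E} records a subset of $Y$. Prints then separate vertices because
stabilizers are open, with no computation in an apartment. Moreover $\cY$ has one
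kind of vertex and one kind of edge, instead of two and three.
\item We use all charts at once. There is no need to construct an atlas with
transitions in $PSL_n(\bK)$, or to keep track of types.
\item We work with a covering of $\cY$, where \cite{E} needs an isometry. Large
scale simple connectedness thus disappears, together with its quasi-isometry
invariance, the metric comparison of $Y$ with $\cY$, and the contraction of loops
in the building.
\end{itemize}
Two classical ideas lie in the background. The gluing imitates the bundles
associated with $(G,X)$-structures, and the selection of charts imitates analytic
continuation \cite[Chapter 3]{Thu}. Coding a point with open stabilizer by a
class of finite tuples is a familiar device in model theory \cite{AZ}.

\paragraph{Organization of the paper}
Section~\ref{Sec:framework} contains three preliminary lemmas. We construct $\cY$
in Section~\ref{Sec:prints}, and prove Theorems~\ref{Th:transfer}
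and~\ref{Th:main} in Section~\ref{Sec:covering}. Lattices are treated in
Section~\ref{Sec:lattices}.

\section{Framework}\label{Sec:framework}

In the isometry group of a graph, the pointwise stabilizers of non-empty finite
sets are compact open subgroups, and they form a basis of neighbourhoods of the
identity. A set of isometries is relatively compact if and only if it sends a
given vertex into a finite set.

\subsection{Isometries of balls}

The next two observations are Lemmas 4.1 and 3.1 of \cite{DlST1}. We include
their short proofs.

\begin{Lmm}\label{Lmm:extension}
Let $\cG$ be a transitive graph. For every $a\geq0$ there is $e_{\cG}(a)\geq a$
such that any isometry $B_{\cG}(x,t)\to B_{\cG}(x',t)$ with $t\geq e_{\cG}(a)$
agrees on $B_{\cG}(x,a)$ with an element of $\Is(\cG)$.
\end{Lmm}

\begin{proof}
By transitivity we may take $x=x'$ to be a fixed base vertex. For $t\geq a$, let
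$K_t$ be the set of restrictions to $B(x,a)$ of the self-isometries of $B(x,t)$.
These finite sets decrease with $t$, so they are constant from some
$t=e_{\cG}(a)$ on. An element of the limit set extends to every $B(x,t)$, hence
to $\cG$ by K\"onig's lemma.
\end{proof}

\begin{Lmm}\label{Lmm:covering}
Let $\cG$ be transitive and let $Z$ be $s$-locally $\cG$. Any covering
$\pi\colon\cG\to Z$ restricts, for each $v$, to an isometry
$B_{\cG}(v,s)\to B_Z(\pi(v),s)$.
\end{Lmm}

\begin{proof}
Paths lift, so $\pi$ maps the vertices of the first ball onto those of the
second. The two balls have the same finite numbers of vertices and of edges.
Hence $\pi$ is bijective on vertices, and then on edges.
\end{proof}

\subsection{Actions on the Bruhat--Tits building}

This subsection serves only to check the hypothesis of
Theorem~\ref{Th:transfer} when $\cX$ is the building of $PSL_n(\bK)$. This is a
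thick, locally finite Euclidean building of dimension $n-1$, and $PGL_n(\bK)$ is
transitive on its vertices; see \cite{AB}. We need one standard fact:
\begin{equation}\label{eq:bounded}
\text{two isometries of $\cX$ at bounded distance from each other are equal.}
\end{equation}
To see it, let $h$ have bounded displacement and let $\Sigma$ be an apartment. If
$h\Sigma\neq\Sigma$, these two parallel flats bound a slab
$\Sigma\times[0,\delta]$ with $\delta>0$ \cite[II.2.12]{BH}, which is impossible
in dimension $n-1$. So $h$ preserves every apartment. By thickness, every
half-apartment is an intersection of apartments, and hence so is every vertex.
Thus $h$ is the identity.

\begin{Lmm}\label{Lmm:continuity}
Let $q\colon X\to\cX$ be a quasi-isometry from a graph to the building, and let
$\rho\colon\Is(X)\to\Is(\cX)$ be a homomorphism. Suppose that for some constant
$C$,
\[
d\big(\rho(g)q(x),q(gx)\big)\leq C\qquad\text{for all $g\in\Is(X)$ and $x\in X$.}
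\]
Then $\rho$ is continuous and proper. In particular, if $\rho$ is injective, it
is a homeomorphism onto a closed subgroup.
\end{Lmm}

\begin{proof}
Fix $o\in X$. For $S\subset\Is(X)$, the set $So$ is bounded if and only if
$\rho(S)q(o)$ is. So $S$ is relatively compact if and only if $\rho(S)$ is, and
only continuity remains to be proved. Let $g_i\to g$. The sequence $\rho(g_i)$ is
relatively compact, and any of its limit points $h$ satisfies
$d(hq(x),q(gx))\leq C$ for all $x$. As $q(X)$ is coarsely dense, $h$ is at
bounded distance from $\rho(g)$. By \eqref{eq:bounded}, $h=\rho(g)$.
\end{proof}

\section{Rebuilding a graph from prints}\label{Sec:prints}

We now begin the proof of Theorem~\ref{Th:transfer}, under the following
assumptions.

\begin{quote}
\textbf{Hypothesis (H).} The graphs $X$ and $\cX$ are transitive, and $\cX$ is
LG-rigid. The topological group $G=\Is(X)$ is identified with an open subgroup of
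finite index of $A=\Is(\cX)$.
\end{quote}

Thus $G$ acts on both graphs with compact open stabilizers, and it has finitely
many orbits on $\cX$. The letters $x,z$ denote vertices of $X$, and $u,v,w$
vertices of $\cX$.

\subsection{Prints}

\begin{Lmm}\label{Lmm:prints}
There are non-empty finite sets $P(v)\subset X$ for $v\in\cX$, and
$Q(x)\subset\cX$ for $x\in X$, called \textbf{prints}, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $x\in P(v)$ if and only if $v\in Q(x)$, and this relation is $G$-invariant;
\item if $g,g'\in G$ agree on $P(v)$, then $gv=g'v$;
\item if $g\in G$ and $h\in A$ agree on $Q(x)$, then $h\in G$ and $hx=gx$.
\end{enumerate}
\end{Lmm}

\begin{proof}
Fix $o\in X$ and a finite set $V\subset\cX$ meeting every $G$-orbit. The
pointwise stabilizer of $V$ in $G$ is open, so it contains the pointwise
stabilizer of a finite set $E\subset X$, which we take to contain $o$. Likewise
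the stabilizer $G_o$ is open in $A$, so it contains the pointwise stabilizer in
$A$ of a finite set $E'\subset\cX$, which we take to contain $V$.

Declare that $x\in P(v)$, and $v\in Q(x)$, when $(x,v)\in G\cdot(E\times E')$.
This gives (i). The set $P(v)$ is the union of the $gE$, where $g$ ranges over
the compact set $\{g\in G: v\in gE'\}$. It is therefore finite, and so is $Q(x)$
by symmetry.

By invariance, it suffices to check the other assertions for $v\in V$ and $x=o$.
There $P(v)\supset E$ and $Q(o)\supset E'$, so the prints are non-empty. The
choice of $E$ and $E'$, applied to $g^{-1}g'$ and $g^{-1}h$, gives (ii) and
(iii).
\end{proof}

Fix $r\geq1$ and put $Q_r(x)=\bigcup_{z\in B_X(x,r)}Q(z)$. Choose positive
integers $m$, $s$, $D$, $R$, in this order, so that for all $x\in X$ and
$v\in Q(x)$:
\begin{align}
&Q_r(x)\subset B_{\cX}(v,m);\label{eq:m}\\
&s\geq e_{\cX}(m),\text{ and $\cX$ is LG-rigid at scale $s$};\label{eq:s}\\
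&D\geq r,\text{ and }P(w)\subset B_X(x,D)\text{ for all }w\in B_{\cX}(v,s);\label{eq:D}\\
&R=D+e_X(2D).\label{eq:R}
\end{align}
This is possible because prints are finite and, by invariance, only one vertex
$x$ has to be considered. \emph{From now on, $Y$ is a graph which is $R$-locally
$X$.}

\subsection{Charts and transitions}

\begin{Def}
A \textbf{chart} with centre $x$ is the restriction to $B_X(x,D)$ of an isometry
$B_X(x,R)\to B_Y(y,R)$.
\end{Def}

Each vertex of $Y$ is the image of the centre of some chart. If $f$ is a chart
and $g\in G$, then $fg$ is a chart.

\begin{Lmm}\label{Lmm:transition}
Let $f_1,f_2$ be charts whose images meet. There is $g\in G$ such that, for all
$z_1\in\dom f_1$ and $z_2\in\dom f_2$,
\begin{equation}\label{eq:transition}
f_1(z_1)=f_2(z_2)\iff z_2=gz_1.
\end{equation}
We call any such $g$ a \textbf{transition} from $f_1$ to $f_2$.
\end{Lmm}

\begin{proof}
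Let $F_i$ be an isometry of $R$-balls restricting to $f_i$, and suppose
$f_1(x_1)=f_2(x_2)$. Each $x_i$ is within distance $D$ of the centre of $f_i$, so
$F_2^{-1}F_1$ restricts to an isometry $B_X(x_1,R-D)\to B_X(x_2,R-D)$. By
\eqref{eq:R} and Lemma~\ref{Lmm:extension}, it agrees with some $g\in G$ on
$B_X(x_1,2D)$, a ball which contains $\dom f_1$. Thus $f_1=F_2g$ on $\dom f_1$,
and \eqref{eq:transition} follows from the injectivity of $F_2$.
\end{proof}

\subsection{\texorpdfstring{The graph $\cY$}{The auxiliary graph}}

Consider the pairs $(v,\varphi)$, where $v\in\cX$ and $\varphi$ is a map from
$P(v)$ to $Y$. The group $G$ acts on them by $g(v,\varphi)=(gv,\varphi g^{-1})$,
and we write $[v,\varphi]$ for the orbit of $(v,\varphi)$. With a chart $f$ we
associate the map
\[
\hat f(v)=\big[v,f|_{P(v)}\big],\qquad
\dom\hat f=\{v\in\cX: P(v)\subset\dom f\}.
\]
By definition of the action, $\widehat{fg}=\hat fg$ for all $g\in G$. The next
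lemma is the key point: the maps $\hat f$ have the same transitions as the
charts.

\begin{Lmm}\label{Lmm:same}
Let $f_1,f_2$ be charts. If the images of $\hat f_1$ and $\hat f_2$ meet, then
there is a transition from $f_1$ to $f_2$. Moreover, any transition $g$ from
$f_1$ to $f_2$ satisfies, for all $v_1\in\dom\hat f_1$ and $v_2\in\dom\hat f_2$,
\begin{equation}\label{eq:same}
\hat f_1(v_1)=\hat f_2(v_2)\iff v_2=gv_1.
\end{equation}
\end{Lmm}

\begin{proof}
The equality $\hat f_1(v_1)=\hat f_2(v_2)$ means that some $g'\in G$ satisfies
\[
g'v_1=v_2\qquad\text{and}\qquad f_1=f_2g'\ \text{ on }P(v_1).
\]
In that case the images of $f_1$ and $f_2$ meet, so a transition exists. By
\eqref{eq:transition}, any transition $g$ agrees with $g'$ on $P(v_1)$, and
Lemma~\ref{Lmm:prints}(ii) gives $gv_1=v_2$. Conversely, if $v_2=gv_1$, then
$gP(v_1)=P(v_2)\subset\dom f_2$, and by \eqref{eq:transition} we can take $g'=g$.
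\end{proof}

The identity is a transition from $f$ to itself, so each $\hat f$ is injective.

\begin{Def}\label{Def:Y}
The graph $\cY$ has as vertices the $\hat f(v)$, where $f$ is a chart and
$v\in\dom\hat f$. Its edges are the pairs $\{\hat f(v),\hat f(w)\}$, where $f$ is
a chart and $v,w\in\dom\hat f$ are adjacent in $\cX$. We do not require $\cY$ to
be connected.
\end{Def}

\begin{Prop}\label{Prop:local}
The graph $\cY$ is $s$-locally $\cX$. More precisely:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $f$ is a chart with centre $x$ and $v\in Q(x)$, then $\hat f$ restricts
to an isometry $B_{\cX}(v,s)\to B_{\cY}(\hat f(v),s)$;
\item every vertex of $\cY$ is of the form $\hat f(v)$, with $f$ and $v$ as in
\textup{(a)}.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) Let $u\in\dom\hat f$ and consider a neighbour of $\hat f(u)$. It has the form
$\hat f_1(w_1)$, where $w_1$ is adjacent to a vertex $u_1$ with
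$\hat f_1(u_1)=\hat f(u)$. Let $g$ be a transition from $f$ to $f_1$. Then
$u_1=gu$, so $w=g^{-1}w_1$ is adjacent to $u$. By \eqref{eq:same}, our neighbour
equals $\hat f(w)$ if $w\in\dom\hat f$, and lies outside the image of $\hat f$
otherwise.

Hence $\hat f$ is an isomorphism between induced subgraphs of $\cX$ and $\cY$,
and it maps $B_{\cX}(u,1)$ onto $B_{\cY}(\hat f(u),1)$ whenever it is defined on
the former. By \eqref{eq:D} it is defined on $B_{\cX}(v,s)$, and (a) follows.

(b) Given a vertex $\hat f_1(v_1)$, pick $x_1\in P(v_1)$ and a chart $f$ whose
centre $x$ satisfies $f(x)=f_1(x_1)$. A transition $g$ from $f$ to $f_1$ sends
$x$ to $x_1$, so $v=g^{-1}v_1$ belongs to $Q(x)$. Then $v\in\dom\hat f$ by
\eqref{eq:D}, and $\hat f(v)=\hat f_1(v_1)$ by \eqref{eq:same}.
\end{proof}

\section{From one covering to the other}\label{Sec:covering}

Let $f_0$ be a chart with centre $x_0$. To prove Theorem~\ref{Th:transfer}, we
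must find a covering $X\to Y$ which agrees with $f_0$ on $B_X(x_0,r)$.

\subsection{Charts adapted to a covering}

Pick $v_0\in Q(x_0)$. By Proposition~\ref{Prop:local} and \eqref{eq:s}, there is
a covering $\pi$ from $\cX$ onto the component of $\hat f_0(v_0)$ in $\cY$.

Any such covering can be read in charts. Suppose that $\pi(w)=\hat f(v)$, with
$f$ and $v$ as in Proposition~\ref{Prop:local}(a). By Lemma~\ref{Lmm:covering},
$\hat f^{-1}\pi$ is an isometry $B_{\cX}(w,s)\to B_{\cX}(v,s)$. By \eqref{eq:s}
and Lemma~\ref{Lmm:extension}, there is then $h\in A$ such that
\begin{equation}\label{eq:read}
hw=v\qquad\text{and}\qquad\pi=\hat fh\ \text{ on }B_{\cX}(w,m).
\end{equation}
Apply this to $f_0$, $v_0$ and a preimage $w$ of $\hat f_0(v_0)$, and replace
$\pi$ by $\pi h^{-1}$. We may thus assume that $\pi=\hat f_0$ on
$B_{\cX}(v_0,m)$.

\begin{Def}
A chart $f$ is \textbf{adapted at} $x\in X$ if $\hat f$ is defined and equal to
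$\pi$ on $Q_r(x)$. The vertex $x$ need not be the centre of $f$.
\end{Def}

\begin{Lmm}\label{Lmm:adapted}
Every vertex of $X$ has an adapted chart.
\end{Lmm}

\begin{proof}
By \eqref{eq:m}, the chart $f_0$ is adapted at $x_0$. Since $X$ is connected, it
suffices to pass from a vertex $x$ with an adapted chart $f_1$ to a neighbour $z$
of $x$.

Pick $w\in Q(z)$. Proposition~\ref{Prop:local}(b) and \eqref{eq:read} give a
chart $f_2$ and $h\in A$ such that $\pi=\hat f_2h$ on $B_{\cX}(w,m)$, hence on
$Q_r(z)$. The set $Q(z)$ lies in both $Q_r(x)$ and $Q_r(z)$, so
$\hat f_1=\hat f_2h$ on $Q(z)$. By Lemma~\ref{Lmm:same}, $h$ agrees on $Q(z)$
with a transition from $f_1$ to $f_2$. Lemma~\ref{Lmm:prints}(iii) now shows that
$h\in G$. Therefore $f_2h$ is a chart, and it is adapted at $z$ because
$\widehat{f_2h}=\hat f_2h$.
\end{proof}

\subsection{\texorpdfstring{The covering of $Y$ by $X$}{The covering of Y by X}}

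\begin{proof}[Proof of Theorem~\ref{Th:transfer}]
For each $x\in X$ choose a chart $f_x$ adapted at $x$, with $f_{x_0}=f_0$. Let
$z\in B_X(x,r)$. The maps $\hat f_x$ and $\hat f_z$ are both defined and equal to
$\pi$ on $Q(z)$. Since $z\in P(w)$ for $w\in Q(z)$, both $f_x$ and $f_z$ are
defined at $z$. By Lemma~\ref{Lmm:same}, there is a transition from $f_x$ to
$f_z$, and it fixes $Q(z)$ pointwise. It then fixes $z$, by
Lemma~\ref{Lmm:prints}(iii). Hence $f_x(z)=f_z(z)$.

The map
\[
\psi\colon X\to Y,\qquad\psi(z)=f_z(z),
\]
therefore agrees with $f_x$ on $B_X(x,r)$ for every $x$. In particular it is a
graph morphism, injective on balls of radius $1$. Since $X$ and $Y$ are regular
of the same finite degree, $\psi$ is a covering. It agrees with $f_0$ on
$B_X(x_0,r)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
By Lemma~\ref{Lmm:continuity} with $C=0$, the map $\rho$ is a homeomorphism onto
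a closed subgroup of $\Is(\cX)$. This subgroup has finite index, so it is open.
The building is transitive. It is LG-rigid by Theorem~\ref{Th:building} if
$n\geq4$, and because it is a regular tree if $n=2$. So
Theorem~\ref{Th:transfer} applies.
\end{proof}

The injectivity of $q$ has not been used.

\section{Application to lattices}\label{Sec:lattices}

We deduce Theorem~\ref{Th:lattices} along the lines of \cite{E}: the isometry
group of a Cayley graph is either discrete or of finite index in that of the
building. With Theorem~\ref{Th:transfer} at hand, we do not need an exactly
equivariant quasi-isometry.

\subsection{Known results}

Let $\cX$ be the building of $L=PSL_n(\bK)$, let $A=\Is(\cX)$, and let $p$ be the
residue characteristic of $\bK$. The group $L$ is a $p$-adic Lie group whose Lie
algebra $\mathfrak l$ is simple over $\bQ_p$. We use the following facts.

\begin{enumerate}[label=(F\arabic*)]
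\item A transitive graph quasi-isometric to a tree is LG-rigid
\cite[Theorem C]{DlST1}.
\item A Cayley graph of a finitely presented group is SLG-rigid if its isometry
group is discrete \cite[Theorem E]{DlST1}.
\item For $n\geq3$, every quasi-isometry of $\cX$ is at bounded distance from an
element of $A$, and the bound depends only on $\cX$ and on the quasi-isometry
constants \cite[Theorem 1.1.3]{KL}.
\item For $n\geq3$, the group $L$ is an open subgroup of finite index of $A$.
This comes from the fundamental theorem of projective geometry, applied to the
building at infinity (see \cite{Tits}). In characteristic zero, both
$PGL_n(\bK)/L$ and the outer automorphism group of $\bK$ are finite.
\item A lattice of $SL_n(\bK)$ is Zariski dense in this group, viewed as an
algebraic group over $\bQ_p$ (Borel--Wang density theorem,
\cite[Chapter II, \S4]{M}). Hence a subspace of $\mathfrak l$ invariant under the
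lattice is an ideal.
\end{enumerate}

\subsection{Rigidity of the Cayley graphs}

\begin{proof}[Proof of Theorem~\ref{Th:lattices}]
Let $\Gamma$ be a torsion-free lattice of $SL_n(\bK)$, let $X$ be a Cayley graph
of $\Gamma$ and let $G=\Is(X)$. Being discrete and torsion-free, $\Gamma$ acts
freely on the vertices of $\cX$. Having finite covolume, it then has finitely
many orbits. So $\Gamma$ is finitely presented, and an orbit map
$q\colon X\to\cX$ is a quasi-isometry.

If $n=2$, then $X$ is LG-rigid by (F1). Theorem~\ref{Th:transfer}, applied to two
copies of $X$, shows that it is SLG-rigid.

Let $n\geq4$ and let $\bar q$ be a quasi-inverse of $q$. By (F3), the maps
$qg\bar q$, for $g\in G$, are at uniformly bounded distance from isometries
$\rho(g)\in A$. By \eqref{eq:bounded}, $\rho$ is a homomorphism and extends the
action of $\Gamma$. By Lemma~\ref{Lmm:continuity} it is continuous and proper.

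Its kernel $N$ is trivial, as in \cite[Proposition 6.2]{DlST1}. Indeed $N$ is
compact, so the orbit $N\cdot1\subset\Gamma$ of the identity vertex is finite. If
$\gamma\in N\cdot1$, normality gives $\gamma(N\cdot1)=N\cdot\gamma=N\cdot1$. So
$\gamma$ has finite order, and $\gamma=1$. Thus $N$ fixes one vertex, and by
normality all of them.

We may therefore regard $G$ as a closed subgroup of $A$ containing $\Gamma$. The
closed subgroup $G\cap L$ of $L$ is a $p$-adic Lie subgroup. Its Lie algebra is
$\Gamma$-invariant, so by (F5) it is $0$ or $\mathfrak l$. Hence $G\cap L$ is
discrete or open in $L$, and by (F4) the group $G$ is discrete or open in $A$.

If $G$ is discrete, we conclude by (F2). If $G$ is open, then $G\backslash A$ is
discrete. It is also compact, since $G$ has finitely many orbits on $\cX$. So $G$
has finite index, and we conclude by Theorems~\ref{Th:building}
and~\ref{Th:transfer}.
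\end{proof}

\section{Conclusion and open problems}

In the last section of \cite{E}, Escalier asks whether rigidity can be
transferred from graphs other than buildings, and notes that hypotheses beyond an
equivariant quasi-isometry will be needed. Theorem~\ref{Th:transfer} supplies a
sufficient one. Its case of index one reads as follows.

\begin{Cor}
If two transitive graphs have topologically isomorphic isometry groups, then
either both are LG-rigid or neither is.
\end{Cor}

We do not settle the case $n=3$, which is also left open in \cite{DlST2,E}. Our
proofs use $n\neq3$ only through the rigidity of the building. A positive answer
to the next question would therefore extend Theorems~\ref{Th:lattices}
and~\ref{Th:main} to all $n\geq2$.

\begin{Q}
Is the Bruhat--Tits building of $PSL_3(\bK)$ LG-rigid?
\end{Q}

\section*{Index of notation}

\begin{description}
\item[$A$, $G$] The groups $\Is(\cX)$ and $\Is(X)$.
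\item[$e_{\cG}(a)$] The radius given by Lemma~\ref{Lmm:extension}.
\item[$f$, $\hat f$] A chart of $Y$, and the associated map from a part of $\cX$
to $\cY$.
\item[$m$, $s$, $D$, $R$] The radii chosen in \eqref{eq:m}--\eqref{eq:R}.
\item[$P(v)$, $Q(x)$] The prints of Lemma~\ref{Lmm:prints}.
\item[$Q_r(x)$] The union of the $Q(z)$ for $z\in B_X(x,r)$.
\item[$\pi$, $\psi$] The covering of a component of $\cY$ by $\cX$, and the
covering of $Y$ by $X$.
\item[$\cY$] The auxiliary graph of Definition~\ref{Def:Y}.
\end{description}

\end{document}
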